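\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
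\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\NHilb}{NHilb}

\title[Newton polygons and DT categories of $\C^3$]
{Newton polygons and the semiorthogonal decomposition of DT categories of $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\u adurariu and Toda decomposed the Donaldson--Thomas category of $d$ points
on $\C^3$ into Hall products of quasi-BPS categories. We give a short,
self-contained proof of their theorem, including its graded and equivariant
forms.

We attach a Newton polygon to each irreducible representation of $GL(d)$. One
inequality for the slopes of these polygons produces both the decomposition
into Hall products and generators for the noncommutative Hilbert scheme, so no
window theorem is needed. The proof also shows that a nonzero morphism between
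two summands forces the polygon of the source to lie below that of the target.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{DT categories of points on \texorpdfstring{$\C^3$}{C3}}
Let $V=\C^d$. The \emph{noncommutative Hilbert scheme} is the smooth variety
\[
\NHilb(d):=\{(v,X,Y,Z)\in V\oplus\End(V)^{3}\mid
\C\langle X,Y,Z\rangle v=V\}/GL(V).
\]
It carries the function $W=\Tr Z[X,Y]$, whose critical locus is the Hilbert
scheme of $d$ points on $\C^3$. P\u adurariu and Toda~\cite{PT} study the
category of matrix factorizations
\[
\DT(d):=\MF(\NHilb(d),W),
\]
which categorifies the Donaldson--Thomas (DT) invariant of this Hilbert scheme.
Their main theorem builds $\DT(d)$ out of the \emph{quasi-BPS categories}
$\BS(d)_w$, recalled in Subsection~\ref{ss:bps}. It is a categorical form of
the wall-crossing formula that expresses DT invariants through BPS invariants.
This paper gives a simpler proof of that theorem.

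\subsection{Semiorthogonal decompositions indexed by polygons}
A \emph{polygon} of width $d$ is a sequence $A=(d_i,v_i)_{i=1}^k$ in
$\Z_{>0}\times\Z$ with
\[
d_1+\cdots+d_k=d,\qquad \frac{v_1}{d_1}<\cdots<\frac{v_k}{d_k}.
\]
We identify it with the convex function $A\colon[0,d]\to\R$ whose graph starts
at the origin and has the successive edges $(d_i,v_i)$. We write $A\leq B$ if
this inequality holds pointwise, and $A<B$ if also $A\neq B$. Put
\begin{equation}\label{eq:w}
w_i:=v_i+d_i\Big(\sum_{j<i}d_j-\sum_{j>i}d_j\Big).
\end{equation}

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $I\subset\R$ be a half-open interval of length one. The categorical Hall
product induces a semiorthogonal decomposition
\[
\DT(d)=\big\langle\,\boxtimes_{i=1}^k\BS(d_i)_{w_i}\,\big\rangle
\]
indexed by the polygons of width $d$ with all slopes in $I$. There are no
nonzero morphisms from the summand of $A$ to the summand of $B$ unless
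$A\leq B$. The same holds for the graded, the equivariant, and the graded
equivariant DT categories.
\end{thm}

The case $I=[0,1)$ is \cite[Theorem~1.1]{PT}. The case $I=[-\mu,1-\mu)$, with
$\mu$ generic, is \cite[Theorem~3.2]{PT}. We compare our partial order with
the order used there in Subsection~\ref{ss:order}.

\subsection{The method}
To a dominant weight $\chi=(\chi_1\leq\cdots\leq\chi_d)$ we attach the lattice
path
\[
j\longmapsto \chi_1+\cdots+\chi_j+j(d-j),\qquad 0\leq j\leq d,
\]
and we call its lower convex hull the \emph{Newton polygon} of $\chi$. The
weights with Newton polygon $A$ are exactly those that define the summand of
$A$. Let $s_1,\ldots,s_d$ be the slopes of the polygon, repeated according to
their widths, and let $z$ be the midpoint of $I$. We measure $\chi$ by
$\sum_j(s_j-z)^2$.

The Koszul complex that computes a Hall product replaces $\chi$ by weights for
which this sum is smaller. If we add the equations that put $v$ in a proper
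invariant subspace, the complex becomes exact on $\NHilb(d)$. In our estimate,
the new equations subtract $1$ from some of the largest slopes, and
\[
(s-1-z)^2<(s-z)^2\iff s>z+\tfrac12 .
\]
So the same estimate, Lemma~\ref{lem:key}, removes the slopes to the right of
$I$. Duality removes those to the left.

\subsection{Relation with earlier work}
The proof in \cite{PT}, extended to other quivers in \cite{PT2}, has four
ingredients.
\begin{enumerate}
\item A decomposition for the unframed quiver \cite{P,SVdB2}, which uses trees
of partitions and an induction on faces of dilated polytopes.
\item A comparison of those trees with a second polytope attached to the
framing.
\item The window theorem of Halpern-Leistner~\cite{HL}, combined with the magic
window theorem of Halpern-Leistner--Sam~\cite{HLS} for an auxiliary symmetric
quiver.
\item A base change theorem for semiorthogonal decompositions, used to pass to
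matrix factorizations.
\end{enumerate}
The closest later work is by Bu--P\u adurariu--Toda~\cite{BPT}. They simplify
and greatly generalize (1), also for matrix factorizations, and they order the
summands by a quadratic norm, which here is $\sum v_i^2/d_i$. The use of this
norm is due to them. Their theorems assume that the stack is quasi-symmetric,
which the stack of framed representations is not, so the passage to $\NHilb(d)$
made in (2) and (3) remains to be done.

Our main point is that the norm, centered at $z$, also controls the framing.
The trees, the second polytope, the auxiliary quiver and the two window
theorems then drop out, and the elementary Lemma~\ref{lem:res} replaces (4).
No result of the papers just mentioned is assumed.

Several techniques are borrowed. Combining Koszul complexes with the
Borel--Weil--Bott theorem, and computing morphisms to a Hall product by
weights, go back to \v Spenko--Van den Bergh~\cite{SVdB1,SVdB2}. Koszul
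complexes with unstable support, and their duals, are used in \cite{HLS}. The
tilting bundle of Proposition~\ref{prop:tilt} appears in \cite{PT} and in the
work of Lunts--\v Spenko--Van den Bergh~\cite{LSV}, who both deduce it from
\cite{HLS}. We prove its vanishing part by Teleman's local cohomology
argument~\cite{Tel}. Convex lattice paths are familiar from Harder--Narasimhan
theory~\cite{Sh} and from the elliptic Hall algebra~\cite{BuSc,Ne}.

\subsection{Structure of the paper}
Section~\ref{s:prelim} contains definitions and general facts on weights and
matrix factorizations. Section~\ref{s:main} contains the proof of
Theorem~\ref{thm:intro}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
We work over $\C$, and functors are derived. The subcategory \emph{generated}
by some objects is the smallest strictly full triangulated subcategory
containing them. Put $G=GL(V)$ and $\fg=\End(V)$. Let $V_j\subset V$ be spanned
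by the first $j$ basis vectors. Forgetting $v$ gives a map
\[
\pi\colon\NHilb(d)\to\X(d):=\fg^3/G .
\]

We treat the four versions of $\DT(d)$ together. Let $H=H_0\times H_1$. The
group $H_0$ is $\{\pm1\}$ in the ungraded case and $\C^*$ in the graded case,
and it scales one of the three matrices with weight two. The group $H_1$ is
trivial or, in the equivariant case, is the torus $T=\{t_1t_2t_3=1\}$ scaling
the three matrices. The twist by the standard character of $H_0$ is written
$(1)$. All sheaves are $H$-equivariant, and every collection of vector bundles
is understood to include their twists by characters of $H$. Equivariant $\Ext$
groups are $H$-weight spaces of the ordinary ones, so we may ignore $H$ when we
compute them.

\subsection{Weights and polytopes}
Let $\beta_1,\ldots,\beta_d$ be the weights of $V$. They form an orthonormal
basis of $\R^d$. As in \cite{PT}, a weight $\chi\in\Z^d$ is \emph{dominant} if
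it is weakly increasing. Put $\mathbf 1=\sum_a\beta_a$ and
\[
\rho:=\frac12\sum_{a<b}(\beta_b-\beta_a),\qquad
\mathbf W(d)_w:=\frac wd\mathbf 1+
\sum_{a<b}\Big[-\frac32,\frac32\Big](\beta_b-\beta_a).
\]
For $x\in\R^d$ and $0\leq j\leq d$, define
\[
\sigma_j(x):=x_1+\cdots+x_j,\qquad
f_x(j):=\sigma_j(x-2\rho)=\sigma_j(x)+j(d-j).
\]
We will use summation by parts:
\begin{equation}\label{eq:abel}
\langle y,x\rangle=-\sum_{j=1}^{d-1}(y_{j+1}-y_j)\,\sigma_j(x)
\qquad\text{if }\sigma_d(x)=0 .
\end{equation}

\begin{lemma}\label{lem:poly}
Let $\chi\in\Z^d$ and $t\in\R^d$. If $\chi+\rho-t\in\mathbf W(d)_0$, then
$f_\chi(j)\geq\sigma_j(t)$ for all $j$, with equality for $j=d$. The converse
holds if $\chi$ is dominant and $t\in\R\mathbf 1$.
\end{lemma}

\begin{proof}
Put $x=\chi+\rho-t$, so that $f_\chi(j)-\sigma_j(t)=\sigma_j(x-3\rho)$. On
$\mathbf W(d)_0$ each $\sigma_j$ is minimal at $3\rho$, and $\sigma_d$ is zero.
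This gives the first claim. For the converse we must show that
$\langle y,x\rangle\leq\frac32\sum_{a<b}|y_b-y_a|$ for all $y\in\R^d$. Since
$x$ is increasing, the rearrangement inequality lets us assume that $y$ is
weakly increasing. The right side is then $\langle y,3\rho\rangle$, and
$\langle y,x-3\rho\rangle\leq0$ by \eqref{eq:abel}.
\end{proof}

\subsection{Equivariant vector bundles}\label{ss:bundles}
For $\chi$ dominant, let $\Gamma(\chi)$ be the irreducible representation of
highest weight $\chi$, and let $E(\chi)=\Gamma(\chi)\otimes\OO_{\X(d)}$. Every
weight $\omega$ of $\Gamma(\chi)$ satisfies
\begin{equation}\label{eq:dom}
\sigma_j(\omega)\geq\sigma_j(\chi)\ \text{ for all }j,\qquad
\sigma_d(\omega)=\sigma_d(\chi).
\end{equation}
A bundle $U\otimes\OO$, with $U$ a representation, is called \emph{free}. We
use three classical facts; see \cite{Jan} for the first two.

\begin{itemize}
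\item[(R1)] (Borel--Weil--Bott.) Let $P_0\subset G$ be the upper triangular
subgroup and let $\OO(\omega)$ be the line bundle of its character $\omega$.
Then $R\Gamma(G/P_0,\OO(\omega))$ is zero or a shift of $\Gamma(\omega')$,
where $\omega'+\rho$ is a permutation of $\omega+\rho$. It equals
$\Gamma(\omega)$ if $\omega$ is dominant.
\item[(R2)] Let $P$ be a parabolic subgroup with Levi factor $L$ and nilradical
$\fu$. For a rational $P$-module $U$, the groups $H^*(P,U)$ are computed by the
Chevalley--Eilenberg complex $(\wedge^\bullet\fu^\vee\otimes U)^L$.
\item[(R3)] On an invariant open subset of a representation of a reductive
group, every equivariant coherent sheaf has a finite free resolution. (Extend
the sheaf, homogenize it, and take a minimal graded resolution.)
\end{itemize}

\subsection{Matrix factorizations}
Let $\mathcal Y$ be one of the smooth quotient stacks of this paper, with its
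function $W$. A \emph{factorization} $F$ is a coherent sheaf $F^\sharp$ with a
map $d_F\colon F^\sharp\to F^\sharp(1)$ such that $d_F^2=W$. It is \emph{free}
if $F^\sharp$ is. Factorizations form an abelian category $\Fact(\mathcal Y)$.
The category $\MF(\mathcal Y)=\MF(\mathcal Y,W)$ is their homotopy category
modulo the totalizations of short exact sequences. There are exact functors
\[
D^b(\mathcal Y)\xleftarrow{\ \sharp\ }D^b(\Fact(\mathcal Y))
\xrightarrow{\ \Tot\ }\MF(\mathcal Y),
\]
and $\sharp$ detects isomorphisms. We use two foundational facts, which follow
by taking finite resolutions; see \cite{BDFIK,BFK}.

\begin{itemize}
\item[(F1)] Pullback, proper pushforward and their adjunction are defined on
all three categories, compatibly with $\sharp$ and $\Tot$.
\item[(F2)] If $F^\sharp$ is a vector bundle and $K\in D^b(\Fact(\mathcal Y))$,
there is a convergent spectral sequence
\[
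E_1^{n,i}=\Ext^i(F^\sharp,K^\sharp(n))\Longrightarrow\Hom(F,\Tot K[n+i]).
\]
In particular, if $K$ is a factorization and the terms with $i>0$ vanish, the
complex $\Hom(F^\sharp,K^\sharp(\bullet))$ computes the morphisms from $F$ to
$K$.
\end{itemize}

Let $\PP$ be a collection of vector bundles with no higher $\Ext$ groups
between them. Let $\MF(\PP)\subset\MF(\mathcal Y)$ consist of the objects
isomorphic to some $F$ with $F^\sharp$ a finite direct sum of members of $\PP$.
We always represent its objects by such $F$. It is a triangulated subcategory
by (F2). The next lemma is a variant of the resolutions in \cite{BDFIK}.

\begin{lemma}\label{lem:res}
If $K\in D^b(\Fact(\mathcal Y))$ and $K^\sharp$ is generated by $\PP$, then
$\Tot K\in\MF(\PP)$.
\end{lemma}

\begin{proof}
By the $\Ext$ vanishing, $K^\sharp$ is isomorphic to a complex
$Q^a\to\cdots\to Q^b$ of sums of members of $\PP$. We use induction on $b-a$.
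If $a=b$, then $K$ is a shift of a factorization with underlying sheaf $Q^a$.
Let $a<b$. The functor $\sharp$ has an exact left adjoint, which sends $Q$ to
the contractible factorization $\widetilde Q=Q\oplus Q(-1)$ with maps $1$ and
$W$. So $Q^b[-b]\to K^\sharp$ gives a map $\widetilde{Q^b}[-b]\to K$, whose
cone $K'$ satisfies $\Tot K'\cong\Tot K$. The complex $(K')^\sharp$ is the cone
of a map
\[
Q^b(-1)[-b]\to(Q^a\to\cdots\to Q^{b-1}).
\]
This map is zero by the $\Ext$ vanishing. Hence $(K')^\sharp$ is a complex of
the same kind in degrees $a,\ldots,b-1$.
\end{proof}

The following standard Thom--Sebastiani statement (compare \cite{Pre,BFK}) is
used only to write the summands as tensor products. We include a proof that
covers all four choices of $H$.

\begin{lemma}\label{lem:TS}
Every free factorization $F$ of $W_1+\cdots+W_k$ on $\prod_i\X(d_i)$ is a
direct summand of an object generated by exterior products of objects of the
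categories $\MF(\X(d_i),W_i)$.
\end{lemma}

\begin{proof}
Apply the Euler vector field of the $i$th factor to $d_F^2=\sum W_i$. This
shows that $3W_i$ is null-homotopic on any free factorization. The nonzero
$W_i$ form a regular sequence, so $\overline F=F/(W_1,\ldots,W_k)F$ is an
iterated cone of null-homotopic maps and has $F$ as a summand. The differential
of $\overline F$ squares to zero, so $\overline F$ is an extension of its image
by its kernel. These are sheaves on $\prod_i\{W_i=0\}$ with zero differential.

It remains to show that, for closed invariant subschemes
$Y_i\subset\mathfrak{gl}(d_i)^3$, exterior products of sheaves generate the
equivariant derived category of $Y=\prod_iY_i$ up to summands. We use induction
on $\dim Y$. By d\'evissage we may take the $Y_i$ reduced. The singular locus
of $Y$ is a union of products of smaller dimension, so d\'evissage and
induction cover the sheaves supported on it. The quotient by these sheaves is
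the equivariant derived category of the smooth locus. There $\Ext$ vanishes in
large degrees, so every sheaf is a summand of a truncated free resolution.
Finally, free sheaves are sums of exterior products.
\end{proof}

\subsection{Quasi-BPS categories and Hall products}\label{ss:bps}
The quasi-BPS category of \cite{PT} is
\[
\BS(d)_w:=\MF\big(\{E(\chi)\mid\chi\text{ dominant},\
\chi+\rho\in\mathbf W(d)_w\}\big)\subset\MF(\X(d)).
\]

Let $A=(d_i,v_i)_{i=1}^k$ be a polygon and put $n_i=d_1+\cdots+d_i$, with
$n_0=0$. These numbers cut $\{1,\ldots,d\}$ into \emph{blocks}, and we write
$\chi=(\chi^1,\ldots,\chi^k)$ accordingly. Let $\rho^i$ be the weight $\rho$ of
$GL(d_i)$. Formula \eqref{eq:w} is equivalent to
\begin{equation}\label{eq:w2}
w_1+\cdots+w_i+n_i(d-n_i)=A(n_i)\qquad(1\leq i\leq k).
\end{equation}
Let $P\subset G$ be the stabilizer of the flag $(V_{n_i})_i$. It has Levi
factor $L=\prod_iGL(d_i)$ and Lie algebra $\fp=\fl\oplus\fu$. The weights of
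$\fg/\fp\cong\fu^\vee$ form the set
\[
R_A:=\{\beta_b-\beta_a\mid a<b\text{ lie in different blocks}\}.
\]
The maps
\[
\X_A:=\prod_i\X(d_i)=\fl^3/L\xleftarrow{\ q\ }\fp^3/P\xrightarrow{\ p\ }\X(d)
\]
are compatible with $W$, and $p$ is proper. The \emph{categorical Hall product}
is $\Phi_A:=p_*q^*$. If all $\chi^i$ are dominant, put
$E_A(\chi)=\boxtimes_iE(\chi^i)$. Define
\[
\BS_A:=\MF\big(\{E_A(\chi)\mid
\chi^i+\rho^i\in\mathbf W(d_i)_{w_i}\text{ for all }i\}\big)\subset\MF(\X_A).
\]

\section{The decomposition of the DT category}\label{s:main}

\subsection{Main theorem}
For a bounded interval $I$, let $\Sigma_I$ be the finite set of polygons of
width $d$ with all slopes in $I$.

\begin{thm}\label{thm:main}
Let $I$ be a half-open interval of length one and let $A,B\in\Sigma_I$. For
each of the four choices of $H$, the following hold.
\begin{enumerate}
\item The functor $\pi^*\Phi_A\colon\BS_A\to\DT(d)$ is fully faithful.
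\item We have $\Hom(\pi^*\Phi_A\BS_A,\pi^*\Phi_B\BS_B)=0$ unless $A\leq B$.
\item The subcategories $\pi^*\Phi_A\BS_A$, for $A\in\Sigma_I$, generate
$\DT(d)$.
\item The exterior product identifies $\boxtimes_{i=1}^k\BS(d_i)_{w_i}$ with
$\BS_A$.
\end{enumerate}
Thus any total order refining $\leq$ gives a semiorthogonal decomposition of
$\DT(d)$ with summands $\boxtimes_{i=1}^k\BS(d_i)_{w_i}$.
\end{thm}

Here $\boxtimes$ is the tensor product of dg-categories. It is $2$-periodic in
the ungraded cases and relative to $BT$ in the equivariant cases. As usual it
is taken up to Morita equivalence, so (4) says that the exterior product is
fully faithful and that its image generates $\BS_A$ up to summands. No summands
are needed in (3).

\subsection{Newton polygons}

\begin{defn}
The \emph{Newton polygon} $\NP(\chi)$ of $\chi\in\Z^d$ is the largest convex
function on $[0,d]$ which is at most $f_\chi$ at the integers.
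\end{defn}

So $\NP(\chi)=A$ if and only if $f_\chi(j)\geq A(j)$ for all $j$, with equality
at $n_1,\ldots,n_k$.

\begin{lemma}\label{lem:blocks}
A weight $\chi$ is dominant with $\NP(\chi)=A$ if and only if each $\chi^i$ is
dominant and $\chi^i+\rho^i\in\mathbf W(d_i)_{w_i}$.
\end{lemma}

\begin{proof}
We may assume that each $\chi^i$ is dominant. Put $g=f_\chi-A$. By
\eqref{eq:w},
\[
g(n_{i-1}+j)-g(n_{i-1})=f_{\chi^i}(j)-jw_i/d_i\qquad(0\leq j\leq d_i).
\]
By Lemma~\ref{lem:poly}, the conditions $\chi^i+\rho^i\in\mathbf W(d_i)_{w_i}$
therefore say that $g\geq0$ and that all $g(n_i)$ vanish. That is, they say
$\NP(\chi)=A$. In this case $\chi$ is dominant: at $n=n_i<d$, the second
difference $\chi_{n+1}-\chi_n-2$ of $f_\chi$ is at least that of $A$, which is
positive.
\end{proof}

\begin{example}
For $\chi=(-2,1,2)$, the values of $f_\chi$ are $0,0,1,1$. The Newton polygon
has edges $(1,0)$ and $(2,1)$. It indexes the second summand of the
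decomposition
\[
\DT(3)=\langle\BS(3)_0,\ \BS(1)_{-2}\boxtimes\BS(2)_3,\ \BS(3)_1,\
\BS(3)_2\rangle
\]
for $I=[0,1)$.
\end{example}

Let $s_A\in\R^d$ be the vector of slopes of $A$, so that $\sigma_j(s_A)=A(j)$.
For $z\in\R$, define the \emph{height}
\[
h_z(A):=\|s_A-z\mathbf 1\|^2 .
\]
Only finitely many polygons of width $d$ have height below a given bound. Both
generation statements below come from the following estimate.

\begin{lemma}\label{lem:key}
Let $\chi$ be dominant with $\NP(\chi)=A$. Let
$\gamma=\sum_{\alpha\in R_A}c_\alpha\alpha$ with $0\leq c_\alpha\leq3$, and let
$\kappa$ be a sum of $m\geq0$ distinct weights $\beta_b$ from the last block.
Let $\chi'$ be a dominant weight such that $\chi'+\rho$ is a permutation of
$\chi+\rho-\gamma-\kappa$, and put $B=\NP(\chi')$.
\begin{enumerate}
\item If $\kappa=0$ and $\gamma\neq0$, then $h_z(B)<h_z(A)$, $B>A$ and
$B(d)=A(d)$.
\item If $\kappa\neq0$ and $v_k/d_k>z+\frac12$, then $h_z(B)<h_z(A)$.
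\end{enumerate}
\end{lemma}

\begin{proof}
On the $i$th block, $\sum_{\alpha\in R_A}\alpha$ has the constant entry
$(w_i-v_i)/d_i$. Hence
\[
\chi+\rho-\gamma-s_A=\Big(\chi^i+\rho^i-\frac{w_i}{d_i}\mathbf 1\Big)_{i=1}^k
+\sum_{\alpha\in R_A}\Big(\frac32-c_\alpha\Big)\alpha .
\]
This lies in $\mathbf W(d)_0$ by Lemma~\ref{lem:blocks}. Let $\tau$ be the
permutation in the statement and put $t=\tau(s_A-\kappa)$. Since
$\mathbf W(d)_0$ is invariant under permutations, it contains $\chi'+\rho-t$.
Lemma~\ref{lem:poly} gives
\begin{equation}\label{eq:t}
\sigma_j(t)\leq f_{\chi'}(j)\ \text{ for all }j,\qquad\sigma_d(t)=B(d).
\end{equation}
Wherever the slope of $B$ jumps we have $f_{\chi'}(j)=B(j)$, and so
$\sigma_j(t-s_B)\leq0$. Thus $\langle s_B-z\mathbf 1,t-s_B\rangle\geq0$ by
\eqref{eq:abel}. It follows that
\begin{equation}\label{eq:key}
h_z(B)+\|t-s_B\|^2\leq\|t-z\mathbf 1\|^2
=h_z(A)-2m\Big(\frac{v_k}{d_k}-z-\frac12\Big).
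\end{equation}
This proves (2).

Let $\kappa=0$ and $\gamma\neq0$. Since $s_A$ is weakly increasing,
$A(j)\leq\sigma_j(t)$, with equality for $j=d$. So \eqref{eq:t} gives $A\leq B$
and $A(d)=B(d)$. Suppose that $h_z(B)\geq h_z(A)$. Then $\tau s_A=s_B$ by
\eqref{eq:key}. Both $s_A$ and $s_B$ are weakly increasing, so $A=B$ and $\tau$
fixes $s_A$. The weights $\chi$ and $\chi'$ then have the same block sums
$w_i$, and
\[
\langle s_A,\chi+\rho\rangle=\langle s_A,\chi'+\rho\rangle
=\langle s_A,\chi+\rho-\gamma\rangle .
\]
This is impossible because $\langle s_A,\alpha\rangle>0$ for all
$\alpha\in R_A$. So $h_z(B)<h_z(A)$, and in particular $B\neq A$.
\end{proof}

\subsection{Two Koszul complexes}
Let $\chi$ be dominant with $\NP(\chi)=A$. The weight spaces of $\Gamma(\chi)$
with the same block sums as $\chi$ span the $L$-module
$\boxtimes_i\Gamma(\chi^i)$. The projection to it is $P$-equivariant, so it
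gives a map $p^*E(\chi)\to q^*E_A(\chi)$. Denote its adjoint by
\[
\eta_\chi\colon E(\chi)\to\Phi_AE_A(\chi).
\]

\begin{prop}\label{prop:koszul}
Let $\chi$ be dominant with $\NP(\chi)=A$.
\begin{enumerate}
\item The cone of $\eta_\chi$ is generated by bundles $E(\chi')$ whose Newton
polygons $B$ satisfy $B>A$ and $B(d)=A(d)$.
\item If $A$ has a slope outside $[z-\frac12,z+\frac12]$, then $\pi^*E(\chi)$
is generated by bundles $\pi^*E(\chi')$ with $h_z(\NP(\chi'))<h_z(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (R1) for $G$ and for $L$, the map $\eta_\chi$ is the pushforward of the
restriction map $\OO(\chi)\to\OO_{\fp^3}(\chi)$ along $\fg^3/P_0\to\fg^3/G$.
The Koszul complex resolves the kernel of this restriction by the bundles
$\wedge^n(\fg^3/\fp^3)^\vee\otimes\OO(\chi)$ with $n>0$. They are filtered by
line bundles $\OO(\chi-\gamma)$, with $\gamma\neq0$ as in Lemma~\ref{lem:key}.
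Now apply (R1) and Lemma~\ref{lem:key}(1).

(2) Suppose first that $v_k/d_k>z+\frac12$. At no point of the $P_0$-stable
subspace
\[
V_{n_{k-1}}\oplus\fp^3\subset V\oplus\fg^3
\]
does $v$ generate $V$. So the Koszul complex of this subspace is exact on the
$G/P_0$-bundle over $\NHilb(d)$. There $\OO(\chi)$ is therefore generated by
line bundles $\OO(\chi-\gamma-\kappa)$, with $(\gamma,\kappa)\neq(0,0)$ as in
Lemma~\ref{lem:key}. Apply (R1) and both parts of that lemma.

Suppose now that $v_1/d_1<z-\frac12$. We have $E(\chi)^\vee=E(\chi^*)$, where
$\chi^*=(-\chi_d,\ldots,-\chi_1)$, and $f_{\chi^*}(j)=f_\chi(d-j)-f_\chi(d)$.
So duality negates the slopes of Newton polygons and exchanges $h_z$ with
$h_{-z}$. Apply the first case to $\chi^*$ and $-z$, and dualize.
\end{proof}

\subsection{Hall products}
Block diagonal matrices give a section $\iota\colon\X_A\to\fp^3/P$ of $q$. Let
$\Psi_AF$ be the summand of $\iota^*p^*F$ on which the center of $L$ acts with
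weight $(w_1,\ldots,w_k)$. For $M$ of this weight, the counit
$p^*p_*\to\mathrm{id}$ induces a natural map
$\varepsilon_M\colon\Psi_A\Phi_AM\to M$.

\begin{lemma}\label{lem:adj}
Let $\chi$ be dominant, and assume that $\NP(\chi)<A$ does not hold. Then
$\Psi_AE(\chi)$ is $E_A(\chi)$ if $\NP(\chi)=A$, and is zero otherwise. If $M$
is a free bundle on $\X_A$ of central weight $(w_1,\ldots,w_k)$, then $\iota^*$
induces an isomorphism
\[
R\Hom(p^*E(\chi),q^*M)\xrightarrow{\ \sim\ }\Hom(\Psi_AE(\chi),M).
\]
\end{lemma}

\begin{proof}
Let $\omega$ be a weight of $\Gamma(\chi)$ and let $\gamma$ be a sum of
elements of $R_A$, possibly empty. Suppose that $\omega-\gamma$ has block sums
$w_1,\ldots,w_k$. By \eqref{eq:dom} and \eqref{eq:w2},
\[
f_\chi(n_i)\leq f_\omega(n_i)=A(n_i)+\sigma_{n_i}(\gamma)\leq A(n_i)
\qquad(1\leq i\leq k).
\]
By convexity $\NP(\chi)\leq A$, so $\NP(\chi)=A$. All the inequalities are then
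equalities, which forces the sum $\gamma$ to be empty.

The case $\gamma=0$ gives the first claim. For the second, write
$M=U\otimes\OO$. By (R2), the left side is computed by
\[
\big(\wedge^\bullet\fu^\vee\otimes\C[\fu^3]\otimes\C[\fl^3]\otimes
\Gamma(\chi)^\vee\otimes U\big)^L .
\]
We have just shown that only the constants in
$\wedge^\bullet\fu^\vee\otimes\C[\fu^3]$ contribute to the invariants of the
center of $L$. What remains is $\Hom(\Psi_AE(\chi),M)$.
\end{proof}

The \emph{polygons of} a free factorization $F$ on $\X(d)$ are the $\NP(\chi)$
for the summands $E(\chi)$ of $F^\sharp$. Suppose that none of them is $<A$,
and let $M\in\BS_A$. Then Lemma~\ref{lem:adj}, (F1) and (F2) give
\begin{equation}\label{eq:adj}
\Hom(F,\Phi_AM)\xrightarrow{\ \sim\ }\Hom(\Psi_AF,M),\qquad
g\mapsto\varepsilon_M\circ\Psi_A(g).
\end{equation}

For a set $\Sigma$ of polygons, put
$\MF(\Sigma)=\MF(\{E(\chi)\mid\NP(\chi)\in\Sigma\})$. Call $\Sigma$
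\emph{saturated} if for each $A\in\Sigma$ it contains
\[
A^\uparrow:=\{B\mid B\geq A,\ B(d)=A(d)\}.
\]
The slopes of any $B\in A^\uparrow$ lie between the extreme slopes of $A$. So
$\Sigma_I$ is saturated for every bounded interval $I$.

\begin{prop}\label{prop:hall}
The Hall product is a fully faithful functor
$\Phi_A\colon\BS_A\to\MF(A^\uparrow)$. If $\Sigma$ is finite and saturated,
then the subcategories $\Phi_A\BS_A$ with $A\in\Sigma$ generate $\MF(\Sigma)$.
\end{prop}

\begin{proof}
Let $M\in\BS_A$. By Lemma~\ref{lem:blocks}, $M^\sharp$ is a sum of bundles
$E_A(\chi)$ with $\chi$ dominant and $\NP(\chi)=A$. So
$\Phi_AM\in\MF(A^\uparrow)$ by Proposition~\ref{prop:koszul}(1) and
Lemma~\ref{lem:res}. For these $\chi$ we have
$\varepsilon_{E_A(\chi)}\circ\Psi_A(\eta_\chi)=\mathrm{id}$, and $\Psi_A$ kills
the cone of $\eta_\chi$ by Lemma~\ref{lem:adj}. Hence $\varepsilon_M^\sharp$ is
an isomorphism, and so is $\varepsilon_M$. For $M'\in\BS_A$, the composite
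\[
\Hom(M,M')\to\Hom(\Phi_AM,\Phi_AM')\xrightarrow{\ \sim\ }
\Hom(\Psi_A\Phi_AM,M')
\]
of $\Phi_A$ and \eqref{eq:adj} is composition with $\varepsilon_M$. Thus
$\Phi_A$ is fully faithful.

For generation, we use induction on $|\Sigma|$. Let $A$ be minimal in $\Sigma$,
let $F\in\MF(\Sigma)$, and put $M=\Psi_AF\in\BS_A$. By Lemma~\ref{lem:adj},
\[
\Hom(p^*F^\sharp,q^*M^\sharp(\bullet))\cong\Hom(M^\sharp,M^\sharp(\bullet))
\]
as complexes. So the projection $p^*F^\sharp\to q^*M^\sharp$, which corresponds
to the identity, commutes with the differentials. Its adjoint is a map
$\eta\colon F\to\Phi_AM$ in $D^b(\Fact(\X(d)))$. The map $\eta^\sharp$ is the
direct sum of the maps $\eta_\chi$ for the summands with polygon $A$, and of
the maps $E(\chi)\to0$ for the others. By Proposition~\ref{prop:koszul}(1) and
Lemma~\ref{lem:res}, the cone of $\eta$ lies in $\MF(\Sigma\setminus\{A\})$.
The set $\Sigma\setminus\{A\}$ is again saturated.
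\end{proof}

\subsection{The noncommutative Hilbert scheme}
From now on $I$ is half-open of length one. All slopes lie in the discrete set
$\frac1{d!}\Z$. So we can fix an irrational number $z$, close to the midpoint
of $I$, such that a slope $s$ lies in $I$ if and only if $|s-z|<\frac12$.

\begin{prop}\label{prop:tilt}
The bundles $\pi^*E(\chi)$ with $\NP(\chi)\in\Sigma_I$ generate
$D^b(\NHilb(d))$. For any two of them,
\[
R\Hom(\pi^*E(\chi),\pi^*E(\chi'))
=\bigoplus_{n\geq0}\Hom(E(\chi)\otimes\Sym^nV,E(\chi')).
\]
In particular, there are no higher $\Ext$ groups between them.
\end{prop}

\begin{proof}
By (R3), the bundles $\pi^*E(\chi)$ for all dominant $\chi$ generate. The first
claim follows from Proposition~\ref{prop:koszul}(2) by induction on the height.

Put $U=\Hom(\Gamma(\chi),\Gamma(\chi'))$. Let $O_j\subset V\oplus\fg^3$ be the
open set where $v$ generates a subspace of dimension at least $j$. The second
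claim says that $H^*(O_j,U\otimes\OO)^G$ is the same for $j=0$ and $j=d$. So we
fix $0\leq j<d$ and show that the local cohomology of $U\otimes\OO$ along
$S=O_j\setminus O_{j+1}$ has no $G$-invariants.

Put $e=d-j$. In this proof $P$ is the stabilizer of $V_j$, and $\nu$ is the
cocharacter with weight $0$ on the first $j$ basis vectors and weight $1$ on
the others. Let $Y=(V_j\oplus\fp^3)\cap O_j$. The map $G\times_PY\to O_j$ is
proper with image $S$. It is a monomorphism, because over $O_j$ an invariant
subbundle of rank $j$ containing $v$ is generated by $v$. So $S=G\times_PY$ is
smooth of codimension
\[
r=e+3je-je=e+2je .
\]
The local cohomology sheaf of $\OO$ along $S$ is thus concentrated in degree
$r$. Its filtration by pole order has quotients
$\det\mathcal N\otimes\Sym^n\mathcal N$ for $n\geq0$, where $\mathcal N$ is the
normal bundle. It suffices to prove that
\begin{equation}\label{eq:van}
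H^*(Y/P,\mathcal G)=0\qquad\text{for }
\mathcal G=U\otimes(\det\mathcal N\otimes\Sym^n\mathcal N)|_Y .
\end{equation}

Let $A=\NP(\chi)$. By \eqref{eq:dom} and Weyl symmetry, the $\nu$-weights of
$\Gamma(\chi)$ lie between the numbers
\begin{align*}
\sigma_e(\chi)&\geq A(e)-je>ze-r/2,\\
\sigma_d(\chi)-\sigma_j(\chi)&\leq A(d)-A(j)+je<ze+r/2 .
\end{align*}
The same bounds hold for $\chi'$, so the $\nu$-weights of $U$ exceed $-r$. The
bundle $\mathcal N|_Y$ has rank $r$ and is a quotient of the free bundle with
fiber $V/V_j\oplus(\fg/\fp)^3$, which has $\nu$-weight $1$. Hence $\mathcal G$
is a quotient of a free bundle with positive $\nu$-weights.

Finally, $Y=Y_0\times\fu^3$ for an open set $Y_0\subset V_j\oplus\fl^3$. The
cocharacter $\nu$ fixes $Y_0$ pointwise and has nonnegative weights on
$\C[\fu^3]$ and on $\wedge^\bullet\fu^\vee$. The \v Cech complex of an affine
cover of $Y_0$ shows that $H^*(Y,\mathcal G)$ has positive $\nu$-weights. So
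$H^*(P,H^*(Y,\mathcal G))=0$ by (R2), and \eqref{eq:van} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:tilt} and (F2), for $F,F'\in\MF(\Sigma_I)$ we have
\begin{equation}\label{eq:hom}
\Hom(\pi^*F,\pi^*F')=\bigoplus_{n\geq0}\Hom(F\otimes\Sym^nV,F').
\end{equation}
If the center of $G$ acts on $F$ and $F'$ with weights $w$ and $w'$, only the
term $n=w'-w$ can be nonzero.

\medskip\noindent\textbf{Step 1.} \emph{Full faithfulness.}
The objects of $\Phi_A\BS_A$ lie in $\MF(\Sigma_I)$ and have central weight
$A(d)$. So (1) follows from \eqref{eq:hom} and Proposition~\ref{prop:hall}.

\medskip\noindent\textbf{Step 2.} \emph{Semiorthogonality.}
Let $F\in\Phi_A\BS_A\subset\MF(A^\uparrow)$ and $F'\in\Phi_B\BS_B$. The weights
of $\Sym^nV$ have nonnegative entries. By \eqref{eq:dom}, all polygons of
$F\otimes\Sym^nV$ are therefore $\geq A$. If $A\not\leq B$, none of them is
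$\leq B$, so $\Psi_B(F\otimes\Sym^nV)=0$ by Lemma~\ref{lem:adj}. Then every
term of \eqref{eq:hom} vanishes by \eqref{eq:adj}.

\medskip\noindent\textbf{Step 3.} \emph{Generation.}
By Proposition~\ref{prop:tilt} and Lemma~\ref{lem:res}, each object of $\DT(d)$
is represented by a factorization with underlying bundle
$\bigoplus_w\pi^*F_w$. Here $F_w$ is a sum of bundles $E(\chi)$ of central
weight $w$ with $\NP(\chi)\in\Sigma_I$. By Proposition~\ref{prop:tilt} again,
the differential does not decrease $w$, and its diagonal blocks are pulled back
from $\X(d)$. So the factorization has a finite filtration with quotients in
$\pi^*\MF(\Sigma_I)$. Now (3) follows from Proposition~\ref{prop:hall}.

\medskip\noindent\textbf{Step 4.} \emph{The summands are tensor products.}
The morphism complex between exterior products of free factorizations is the
tensor product of the morphism complexes of the factors. (In the equivariant
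cases, we take $T$-invariants after tensoring.) So the exterior product is
fully faithful. Let $\mathcal C\subset\BS_A$ be generated by its image.

Let $C_i$ be the polygon with the single edge $(d_i,w_i)$. Let $\mathcal C'$ be
generated by the objects $\boxtimes_i\Phi_{B_i}M_i$, where $B_i$ has width
$d_i$, $M_i\in\BS_{B_i}$, and $B_i\neq C_i$ for some $i$. For such an $i$,
either $B_i(d_i)\neq w_i$ or $B_i<C_i$. In both cases
\[
\Ext^*(E(\chi),\Phi_{B_i}M_i^\sharp)=0\qquad\text{if }\NP(\chi)=C_i,
\]
by central weights in the first case and by Lemma~\ref{lem:adj} in the second.
The K\"unneth formula and (F2) give $\Hom(\BS_A,\mathcal C')=0$.

By (R3), Lemma~\ref{lem:res} and Proposition~\ref{prop:hall}, the categories
$\Phi_{B}\BS_{B}$, for all $B$ of width $d_i$, generate $\MF(\X(d_i))$. So by
Lemma~\ref{lem:TS}, any $M\in\BS_A$ is a summand of an object $K$ generated by
$\mathcal C$ and $\mathcal C'$. Since $\Hom(\mathcal C,\mathcal C')=0$, there
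is a triangle $K_0\to K\to K_1$ with $K_0\in\mathcal C$ and
$K_1\in\mathcal C'$. As $\Hom(M,K_1)=0$, the inclusion of $M$ lifts to $K_0$.
Hence $M$ is a summand of $K_0$, which proves (4). \qed

\subsection{Comparison of orders}\label{ss:order}
This subsection is not needed for Theorem~\ref{thm:main}. In
\cite[Subsection~3.5]{PT}, the summands are ordered first by $w=A(d)$. Those
with equal $w$ are compared lexicographically, using numbers
$r_1>r_2>\cdots>\frac12$ and successively finer partitions
$\underline e_1,\underline e_2,\ldots$ of $d$. We set $r_n=\frac12$ once the
sequence has ended. The definition of the $v_i$ in \cite[Subsection~3.3.3]{PT}
reads
\[
A(j)=\frac{jw}{d}-\sum_{a\leq j<b}t_{ab}.
\]
Here $t_{ab}=3(r_n-\frac12)$ if $\underline e_n$ is the first partition that
separates $a$ from $b$, and $t_{ab}=0$ if none does.

Suppose that $A<B$, that $A(d)=B(d)$, and that the data of $A$ and $B$ first
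differ at step $n$. Let $j$ be a cut made by $B$ at this step. Each pair
$a\leq j<b$ not separated earlier has
\[
t^B_{ab}=3(r_n^B-\tfrac12),\qquad t^A_{ab}\leq3(r_n^A-\tfrac12).
\]
So $A(j)\leq B(j)$ gives $r_n^A\geq r_n^B$, and in case of equality $A$ also
cuts at $j$ in step $n$. If $B$ makes no cut, then $r_n^A>r_n^B=\frac12$.

Thus $\leq$ is refined by the lexicographic order that puts the larger $r_n$
first and, in a tie, the finer partition first. Theorem~\ref{thm:main}(2)
gives semiorthogonality for this order. This rule for ties is the one in the
induction of \cite[Proposition~2.2]{PT}. The inequality between partitions
displayed in \cite[Subsection~3.5]{PT} points the other way, and we read it as
a misprint.

\end{document}
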